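\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathscr D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Ebar}{{\overline E}}
\newcommand{\rhobar}{{\overline\rho}}
\newcommand{\Lbar}{\overline\Lambda}
\newcommand{\Nbar}{\overline N}
\newcommand{\Rbox}{R^{\square}_{\rhobar}}
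\newcommand{\Rmr}{R^{\mathrm{m.r.},\square}_{\rhobar}}
\newcommand{\Liftmr}{\mathrm{Lift}^{\mathrm{m.r.}}_{\rhobar}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}

\title[Minimally Ramified Deformations]{A Short Construction of $G$-Valued Minimally Ramified Deformations when $\ell \neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Booher, Cotner, and Tang proved that when $\ell \neq p$ and $p$ is large, every mod-$p$ local Galois representation valued in a reductive group has a lift whose inertial centralizer is smooth, and that its lifting space has a canonical formally smooth component. We give a short proof, which needs only that $p$ does not divide the order of the Weyl group. The $p$-part of inertia is lifted in two commuting pieces, one in the derived group of a Levi subgroup and one in the unipotent radical of a parabolic subgroup. Double centralizers, bounds on component groups, and the theory of pure unipotent sections are not needed.
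\end{abstract}

\maketitle

\section{Introduction}

\subsection{Galois Deformations}

Let $\ell$ and $p$ be distinct primes, and let $F$ be a local field of residue characteristic $\ell$, with absolute Galois group $\Gamma_F$ and inertia group $I_F$. Let $E$ be a finite extension of $\Q_p$, with ring of integers $\cO$ and residue field $k$. Let $G$ be a smooth affine $\cO$-group scheme such that $G^0$ is reductive and $G/G^0$ is finite of order prime to $p$. The main case is $G = G^0$. Write $W$ for the absolute Weyl group of $G^0$.

The lifts of a continuous homomorphism $\rhobar : \Gamma_F \to G(k)$ are classified by a complete local $\cO$-algebra $\Rbox$. This ring is often singular, and for global applications one wants to single out a formally smooth component of it.

\begin{theorem}[see Theorems~\ref{thm:lift} and \ref{thm:component}] \label{thm:main}
Assume that $p \nmid |W|$. For every continuous $\rhobar : \Gamma_F \to G(k)$, the following hold.
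\begin{enumerate}
\item $\rhobar$ has a continuous lift $\rho : \Gamma_F \to G(\cO)$ for which the centralizer $C_G(\rho(I_F))$ is smooth over $\cO$.
\item $\Spf \Rbox$ has a canonical irreducible component $\Spf \Rmr$ which is formally smooth over $\cO$, of relative dimension $\dim G_k$.
\end{enumerate}
\end{theorem}

For large $p$ this is the main theorem of Booher, Cotner, and Tang \cite[Theorems 1.1 and 6.20]{BCT}, and our purpose is to give a simpler proof. Their bound on $p$ consists of four conditions \cite[Remark 6.21]{BCT}. One of them is $p \nmid |W|$, so Theorem~\ref{thm:main} contains their result. In type $G_2$ it replaces $p > 72$ by $p \geq 5$. For $\Sp_{2n}$ it replaces a bound of at least $2^n$ by $p > \max(n,2)$.

The component $\Spf \Rmr$ parameterizes \emph{minimally ramified} lifts. These were defined for $\GL_n$ by Clozel, Harris, and Taylor \cite[\S 2.4.4]{CHT}, and for symplectic and orthogonal groups by Booher \cite{Booher}. For general $G$, the generic fiber of $\Rbox$ is studied in \cite{BG,BP} and its flatness in \cite{DHKM,FS,Zhu}. We do not rely on these results.

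\begin{remark}
The proof works under a weaker hypothesis depending on $\rhobar$, called $(\ast)$ in Section~\ref{ss:lifting}. It therefore also recovers the more technical statement \cite[Theorem 6.1]{BCT}; see Remark~\ref{rmk:compare}. Booher, Cotner, and Tang expect a similar theorem for every $\rhobar$ and every pretty good $p > 3$, and we do not prove that.
\end{remark}

\subsection{Canonical Lifts of \texorpdfstring{$p$}{p}-Elements}

Write $I_F = \Lambda_F \rtimes \sigma^{\Z_p}$, where $\Lambda_F$ has pro-order prime to $p$. As in \cite{CHT} and \cite{BCT}, we first lift $\rhobar(\Lambda_F)$ to a finite group $\Lambda \subset G(\cO)$. The problem is then to lift $\bar s = \rhobar(\sigma)$ to the normalizer of $\Lambda$ in a way that is canonical up to conjugacy. Put $H = C_G(\Lambda)^0$.

\begin{enumerate}
\item Since $p \nmid |W|$, the element $\bar s$ acts on $H_k$ by an inner automorphism. Hence $\bar s = \bar t \bar u$, where $\bar t$ centralizes $H_k$ and $\bar u \in H(k)$, and both factors are unipotent.
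\item Let $T$ be a maximal torus of $H$, and let $D_T$ be the derived group of the Levi subgroup $C_{G^0}(T)$. The centralizer of $\Lambda$ in $D_T$ is \'etale, so exactly one lift $t \in D_T(\cO)$ of $\bar t$ normalizes $\Lambda$.
\item Dynkin--Kostant theory over $k$ gives a parabolic $P \subset H_k$ and a normal subgroup $U_2 \subset P$ in which the $P$-orbit of $\bar u$ is open. Lift $P$ and $U_2$ to $\cO$, and take any lift $u \in U_2(\cO)$ of $\bar u$. By Hensel's lemma all choices are conjugate.
\item The conjugacy class of $s = tu$ is canonical, so each relation $\bar g \bar s \bar g^{-1} = \bar s^a$ with $p \nmid a$ in the normalizer of $\rhobar(\Lambda_F)$ lifts to $\cO$. This lifts Frobenius, and for $a = 1$ it lifts each component of the centralizer of inertia.
\end{enumerate}

The savings come from steps 2 and 3. In \cite{BCT}, the element $t$ is normalized using the center and the abelianization of the double centralizer $C_G(C_G(\Lambda))$. Controlling that disconnected group scheme requires a theory of Hom schemes and automorphism schemes, complete reducibility, a vanishing theorem from \cite{FS}, and bounds on component groups \cite[\S\S 2--4 and Appendix A]{BCT}. Proposition~\ref{prop:rigid} below uses the connected semisimple group $D_T$ instead. The element $u$ is treated in \cite{BCT} using an integral Springer isomorphism and Cotner's flatness and conjugacy theorems for pure unipotent sections \cite{Cotner}. We define the permitted lifts by membership in $U_2$, and the properties we need then have direct proofs.

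\begin{remark}
Several ideas below are borrowed. The factorization $s = tu$, the use of uniqueness to lift Frobenius, and the passage from a smooth centralizer to a smooth lifting condition follow \cite{CHT,Booher,BCT}. Studying a unipotent centralizer through the orbit map of its parabolic is Cotner's method \cite[\S 1.2]{Cotner}, which builds on work of McNinch \cite{McNinch}; see \cite{Hardesty} for another approach. The groups $U_2$ appear for example in \cite{Lusztig}. Other debts are noted where they occur.
\end{remark}

\subsection{Outline of the Paper}

Section~\ref{sec:centralizers} treats centralizers of finite groups and of unipotent elements, and carries out step 3. Section~\ref{sec:clifford} carries out the other three steps. Galois groups enter only in Section~\ref{sec:lifts}, where Theorem~\ref{thm:main} is deduced.

\subsection{Notation and Terminology} \label{ss:notation}

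Reductive group schemes are fiberwise connected, $\sD$ denotes the derived group, and centralizers are scheme-theoretic. A \emph{coefficient ring} is a complete local noetherian $\cO$-algebra $R$ with residue field $k$. For a smooth affine $\cO$-group $H$, reduction $H(R) \to H(k)$ is written $h \mapsto \bar h$. It is surjective, and its kernel $\widehat H(R)$ is a pro-$p$ group. An element of $H(\kbar)$ is unipotent exactly when its order is a power of $p$. If $\bar h$ is unipotent, then $h^a$ is defined for all $a \in \Z_p$.

The prime $p$ is \emph{pretty good} for a reductive group $H$ if it is good for the root system, it does not divide $|\pi_1(\sD(H))|$, and the center $Z(H)$ is smooth \cite[Lemma 2.12]{Herpel}. For $G$ the term refers to $G^0$. If $p \nmid |W|$ then $p$ is pretty good for $G$, because $|W|$ is divisible by each bad prime and by the index of connection \cite[VI, \S 2, Proposition 7]{Bourbaki}.

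We use the following basic properties of reductive group schemes.

\begin{fact} \label{fact:reductive}
Let $H$ be a reductive $\cO$-group scheme.
\begin{enumerate}
\item $H$ has a maximal torus. Any two become split and conjugate over a finite unramified extension of $\cO$ \cite[Theorem 3.2.6]{Conrad}.
\item The centralizer $L$ of a subtorus of $H$ is reductive, $\sD(L)$ is a semisimple closed subgroup of $L$, and $L/\sD(L)$ is a torus \cite[Lemma 2.2.4, Theorem 5.3.1]{Conrad}.
\item An automorphism of $H$ that fixes a maximal torus $T$ pointwise is conjugation by a point of $T/Z(H)$. The same holds over a field \cite[Exp.\ XXIV, 2.11]{SGA3}.
\item Every cocharacter of $H_k$ lifts to $H$, uniquely up to $\widehat H(\cO)$-conjugacy \cite[Exp.\ XI, 4.2 and 5.2]{SGA3}.
\end{enumerate}
\end{fact}

\section{Centralizers} \label{sec:centralizers}

In Sections~\ref{sec:centralizers} and \ref{sec:clifford} we assume that $p$ is pretty good for $G$, and we fix a finite subgroup $\Lambda \subset G(\cO)$ of order prime to $p$. It maps isomorphically onto its image $\Lbar \subset G(k)$. Let $N$ be the normalizer of $\Lambda$ in $G(\cO)$, and let $\Nbar$ be the normalizer of $\Lbar$ in $G(k)$. An element of $N$ centralizes $\Lambda$ as soon as its reduction centralizes $\Lbar$.

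\subsection{Centralizers of Finite Subgroups}

When a finite group whose order is invertible on the base acts on a smooth affine scheme, the fixed point scheme is smooth \cite[Proposition A.8.10]{CGP}. When it acts by automorphisms on a connected reductive group over a field, the fixed group has reductive identity component \cite[Theorem 2.1]{PY}. Hence $C_G(\Lambda)$ is smooth, and by \cite[Proposition 3.1.3]{Conrad} its relative identity component
\[
H = C_G(\Lambda)^0
\]
is a reductive $\cO$-group scheme, open and closed in $C_G(\Lambda)$. It is normalized by $N$.

\begin{fact}[{\cite[Theorem 1.1]{Herpel}}] \label{fact:herpel}
The prime $p$ is pretty good for a connected reductive $\kbar$-group if and only if every closed subgroup scheme of it has smooth centralizer.
\end{fact}

The next observation is also made in \cite[Lemma 4.11]{BCT}.

\begin{lemma} \label{lem:prettygood}
The prime $p$ is pretty good for $H$.
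\end{lemma}

\begin{proof}
Work over $\kbar$, and let $S \subset H$ be a closed subgroup scheme. The group $C_{G^0}(S)$ is smooth and stable under $\Lambda$. Its $\Lambda$-fixed subgroup is therefore smooth, and it contains $C_H(S)$ as an open subgroup. Now apply Fact~\ref{fact:herpel} to $H$.
\end{proof}

\begin{lemma} \label{lem:normalizer}
Let $D \subset G$ be a smooth closed subgroup normalized by $\Lambda$. Every $\bar g \in D(k) \cap \Nbar$ lifts to $D(\cO) \cap N$. If $D \cap H$ is finite, the lift is unique.
\end{lemma}

\begin{proof}
Choose a lift $g \in D(\cO)$. The group $g \Lambda g^{-1}$ lies in $\Lambda D(\cO)$ and reduces to $\Lbar$. So $\Lambda$ and $g\Lambda g^{-1}$ are both complements to the normal pro-$p$ subgroup $\widehat D(\cO)$ of $\Lambda \widehat D(\cO)$. By the Schur--Zassenhaus theorem, $dg \in N$ for some $d \in \widehat D(\cO)$.

Two lifts differ by an $\cO$-point of $D \cap C_G(\Lambda)$ with trivial reduction. This group is smooth, being the fixed scheme of $\Lambda$ in $D$. If its open subgroup $D \cap H$ is finite then it is \'etale, so the point is trivial.
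\end{proof}

\subsection{Unipotent Elements over the Residue Field}

Let $\lambda$ be a cocharacter of $H$, defined over $\cO$ or over a field, and let $\fh = \bigoplus_i \fh_i$ be the resulting grading of $\Lie H$. For $g \in H(R)$ put $g^\lambda = \lambda(x) g \lambda(x)^{-1} \in H(R[x,x^{-1}])$, and define
\[
P(\lambda)(R) = \{ g : g^\lambda \in H(R[x]) \}, \qquad
U_i(\lambda)(R) = \{ g \in P(\lambda)(R) : g^\lambda \equiv 1 \bmod x^i \}.
\]
Each $U_i(\lambda)$ is normal in $P(\lambda)$, so these groups do not change when $\lambda$ is replaced by a $P(\lambda)$-conjugate. By \cite[Proposition 2.1.8]{CGP}, $P(\lambda) = C_H(\lambda) \ltimes U_1(\lambda)$ is a smooth closed subgroup of $H$, and $U_1(\lambda)$ is smooth with connected unipotent fibers and Lie algebra $\fh_{\geq 1}$.

The group $U_2(\lambda)$ is also smooth and closed. Indeed, it is the kernel of the homomorphism $U_1(\lambda) \to \fh$ sending $g$ to $g^\lambda \bmod x^2$. This lands in $\fh_1$, because conjugating $g^\lambda$ by $\lambda(c)$ replaces $x$ by $cx$. As a map to $\fh_1$ it is smooth, because its derivative is the projection $\fh_{\geq 1} \to \fh_1$.

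Over $\kbar$, a cocharacter $\lambda$ is \emph{associated} to a nilpotent $X \in \fh$ if $X \in \fh_2$ and $\lambda$ factors through the derived group of a Levi subgroup in whose Lie algebra $X$ is distinguished. We need only the following classical results.

\begin{fact} \label{fact:dynkin}
Over $\kbar$, the following hold.
\begin{enumerate}
\item There is an $H$-equivariant isomorphism $\varphi$ from the variety $\mathcal U$ of unipotent elements of $H$ to the variety $\mathcal N$ of nilpotent elements of $\fh$.
\item Every $X \in \mathcal N(\kbar)$ has an associated cocharacter $\lambda$, unique up to $C_H(X)(\kbar)$-conjugacy.
\item For such $\lambda$ we have $C_H(X)(\kbar) \subset P(\lambda)(\kbar)$, and the $P(\lambda)$-orbit of $X$ is dense in $\fh_{\geq 2}$.
\end{enumerate}
\end{fact}

Part (1) is Springer's isomorphism \cite[III, 3.12]{SS}, \cite[9.3.4]{BR}. It is stated there for simply connected groups in good characteristic. By Lemma~\ref{lem:prettygood} the simply connected cover of $\sD(H)$ has degree prime to $p$, so it has the same $\mathcal U$ and $\mathcal N$ as $H$. Parts (2) and (3) are \cite[Lemma 5.3, Proposition 5.9]{Jantzen}.

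We adapt a term from \cite[4.3]{McNinch}.

\begin{defn}
A cocharacter $\lambda$ of $H_{\kbar}$ is \emph{almost associated} to a unipotent $\bar u \in H(\kbar)$ if it is associated to some nilpotent element and the $P(\lambda)$-orbit of $\bar u$ is a dense subset of $U_2(\lambda)$.
\end{defn}

The definition does not mention $\varphi$, so it is respected by automorphisms of $H_{\kbar}$ and by $\mathrm{Gal}(\kbar/k)$.

\begin{lemma} \label{lem:field}
Every unipotent $\bar u \in H(k)$ has an almost associated cocharacter $\lambda$ defined over $k$. For any such $\lambda$:
\begin{enumerate}
\item every other such cocharacter is $U_1(\lambda)(k)$-conjugate to $\lambda$;
\item $C_{H_k}(\bar u) \subset P(\lambda)$, and the map $P(\lambda) \to U_2(\lambda)$, $g \mapsto g \bar u g^{-1}$, is smooth;
\item $\lambda$ is almost associated to $\bar u^a$ for all $a \in \Z_p^\times$.
\end{enumerate}
\end{lemma}

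\begin{proof}
Work over $\kbar$, and let $\mu$ be any cocharacter. A point $g$ of $\mathcal U$ lies in $U_2(\mu)$ exactly when $x \mapsto \mu(x) g \mu(x)^{-1}$ extends to a morphism $\mathbf A^1 \to \mathcal U$ that is equal to $1$ modulo $x^2$. The same condition, with $0$ in place of $1$, describes the subspace $\fh_{\geq 2} \subset \mathcal N$ defined by $\mu$. Moreover $\varphi^{-1}(0) = 1$, since this element is central and unipotent. So $\varphi$ identifies $U_2(\mu)$ with $\fh_{\geq 2}$, equivariantly for $P(\mu)$.

Let $X = \varphi(\bar u)$, let $\lambda_0$ be associated to $X$, and let $\Omega$ be the set of cocharacters almost associated to $\bar u$. By Fact~\ref{fact:dynkin}(3), $\Omega$ contains $\lambda_0$ and hence all its $P(\lambda_0)$-conjugates. Conversely, let $\mu \in \Omega$ be associated to $Y$. The $P(\mu)$-orbits of $X$ and $Y$ are dense in the same vector space, so they coincide. Thus some $P(\mu)$-conjugate of $\mu$ is associated to $X$, and by Fact~\ref{fact:dynkin} it is a $P(\lambda_0)$-conjugate of $\lambda_0$. It follows that $P(\mu) = P(\lambda_0)$ and that $\Omega$ is one $P(\lambda_0)$-orbit.

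Consequently the connected group $U_1(\mu)$ is independent of $\mu \in \Omega$ and acts simply transitively on $\Omega$. Both are Galois-stable. Lang's theorem gives an element $\lambda \in \Omega$ defined over $k$, and simple transitivity gives (1).

The group $C_H(\bar u)$ is smooth by Fact~\ref{fact:herpel} and has the same $\kbar$-points as $C_H(X)$, so it lies in $P(\lambda)$. The map in (2) is thus an orbit map with smooth stabilizer and open image, so it is smooth. Finally, $\bar u$ and $\bar u^a$ generate the same subgroup of $U_2(\lambda)(k)$. They have the same centralizer, so their $P(\lambda)$-orbits have the same dimension. As $U_2(\lambda) \cong \fh_{\geq 2}$ is irreducible, (3) follows.
\end{proof}

\subsection{Centralizers of Dynkin Sections}

\begin{defn}
An element $u \in H(\cO)$ is a \emph{Dynkin section} if $u \in U_2(\lambda)(\cO)$ for some cocharacter $\lambda : \Gm \to H$ whose reduction is almost associated to $\bar u$.
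\end{defn}

Dynkin sections are preserved by automorphisms of $H$ and by finite extension of $\cO$. By Lemma~\ref{lem:field}(3) they are also preserved by $u \mapsto u^a$ for $a \in \Z_p^\times$.

\begin{prop} \label{prop:dynkin}
Every unipotent $\bar u \in H(k)$ lifts to a Dynkin section $u$, unique up to $\widehat H(\cO)$-conjugacy. The centralizer $C_H(u)$ is smooth over $\cO$.
\end{prop}

\begin{proof}
Lift a cocharacter from Lemma~\ref{lem:field} to $\lambda : \Gm \to H$, and write $P = P(\lambda)$ and $U_i = U_i(\lambda)$. As $U_2$ is smooth, $\bar u$ lifts to some $u \in U_2(\cO)$. The map
\[
o : P \to U_2, \qquad g \mapsto g u g^{-1},
\]
is a morphism of smooth $\cO$-schemes whose special fiber is smooth by Lemma~\ref{lem:field}(2). Hence $o$ is smooth at every point of $P_k$.

Let $u'$ be another Dynkin section lifting $\bar u$, with cocharacter $\lambda'$. By Lemma~\ref{lem:field}(1), after conjugating $\lambda$ by $U_1(\cO)$ we may assume that $\lambda$ and $\lambda'$ have the same reduction. This does not change $P$ or $U_2$. By Fact~\ref{fact:reductive}(4), after conjugating $(\lambda',u')$ by $\widehat H(\cO)$ we may assume $\lambda' = \lambda$. Now $u' \in U_2(\cO)$ has the same reduction as $o(1)$, so Hensel's lemma gives $g \in \widehat P(\cO)$ with $o(g) = u'$.

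The closed subscheme $o^{-1}(u)$ of $C_H(u)$ is $\cO$-smooth along its special fiber, and the two schemes have the same special fiber by Lemma~\ref{lem:field}(2). Let $A$ be the local ring of $C_H(u)$ at a point of that fiber, let $J \subset A$ be the ideal of $o^{-1}(u)$, and let $\varpi \in \cO$ be a uniformizer. Then $J \subset \varpi A$ and $A/J$ is torsion-free, so $J = \varpi J$. By Nakayama's lemma $J = 0$. Thus $C_H(u)$ is smooth along its special fiber. Its generic fiber is smooth because $E$ has characteristic zero.
\end{proof}

\section{Clifford Theory} \label{sec:clifford}

We now lift unipotent elements of $\Nbar$ to $N$. The case of an element of $H(k)$ is Proposition~\ref{prop:dynkin}, and we turn first to the opposite case.

\subsection{Rigid Elements}

For a maximal torus $T$ of $H$, put
\[
D_T = \sD(C_{G^0}(T)).
\]
This is a semisimple $\cO$-group scheme normalized by $\Lambda$.

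\begin{defn}
An element $t \in N$ is \emph{rigid} if $\bar t$ is unipotent, $t$ centralizes $H$, and $t \in D_T(\cO)$ for some maximal torus $T$ of $H$.
\end{defn}

Since $t$ centralizes $H$, Fact~\ref{fact:reductive}(1) shows that it then lies in $D_T(\cO)$ for every $T$.

\begin{example}
Let $G = \GL(V)$, and suppose $V = \bigoplus_i V_i^{\oplus m_i}$ for pairwise non-isomorphic absolutely irreducible representations $V_i$ of $\Lambda$. Then $H = \prod_i \GL_{m_i}$ and $D_T = \prod_i \SL(V_i)^{m_i}$. A rigid element acts on each $V_i$ with determinant $1$, which is the normalization of \cite[Lemma 2.4.11]{CHT}.
\end{example}

\begin{prop} \label{prop:rigid}
Every unipotent $\bar t \in \Nbar$ that centralizes $H_k$ has a unique rigid lift.
\end{prop}

\begin{proof}
Fix $T$. The element $\bar t$ centralizes $T_k$ and has $p$-power order. Since $G/G^0$ has order prime to $p$ and $C_{G^0}(T)/D_T$ is a torus, $\bar t \in D_T(k)$. Next, $D_T \cap H$ is contained in $C_H(T) = T$. It is therefore central in the semisimple group $D_T$, so it is finite. By Lemma~\ref{lem:normalizer}, $\bar t$ has a unique lift $t \in D_T(\cO) \cap N$.

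It remains to see that $t$ centralizes $H$. The previous paragraph applies over any finite extension of $\cO$, so we may assume $T$ is split. By Fact~\ref{fact:reductive}(3), $t$ acts on $H$ as a point $y \in (T/Z(H))(\cO)$, and $\bar y = 1$. Let $\alpha$ be a root of $(H,T)$, and let $n \in H(\cO)$ represent the reflection in $\alpha$. Then $n t n^{-1}$ is another lift of $\bar t$ in $D_T(\cO) \cap N$, so it equals $t$. The formula for the reflection now gives
\[
1 = (t n t^{-1}) n^{-1} = \alpha^\vee(\alpha(y)).
\]
Coroots of simply connected groups are injective, so $\ker \alpha^\vee$ embeds in $\pi_1(\sD(H))$ and has order prime to $p$. As $\alpha(y)$ reduces to $1$, it follows that $\alpha(y) = 1$. This holds for every root, so $y = 1$.
\end{proof}

\subsection{Minimal Elements}

Call an element of $\Nbar$ \emph{inner} if it acts on $H_{\kbar}$ as conjugation by an element of $H(\kbar)$. The following argument also opens the proof of \cite[Proposition 2.24]{BCT}.

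\begin{lemma} \label{lem:inner}
If $p \nmid |W|$, then every unipotent $\bar s \in \Nbar$ is inner.
\end{lemma}

\begin{proof}
Work with $\kbar$-points. Let $T$ be a maximal torus of $H$, and let $T' \supset T$ be a maximal torus of $G$. Maximal tori of $C_G(T)$ are conjugate, so $N_G(T)/C_G(T)$ is a subquotient of $N_G(T')/T'$. The latter has order $m = |W| \cdot |G/G^0|$, which is prime to $p$. Maximal tori of $H$ are conjugate, so $\bar s = hn$ with $h \in H$ and $n \in N_G(T)$. Then $n^m$ centralizes $T$, and so acts on $H$ by an inner automorphism by Fact~\ref{fact:reductive}(3). Hence $\bar s^m$ is inner, and $\bar s$ is a power of $\bar s^m$.
\end{proof}

\begin{lemma} \label{lem:factor}
An inner unipotent $\bar s \in \Nbar$ factors uniquely as $\bar s = \bar t \bar u$, where $\bar u \in H(k)$ is unipotent and $\bar t \in \Nbar$ is unipotent and centralizes $H_k$.
\end{lemma}

\begin{proof}
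By Galois descent it is enough to prove existence and uniqueness over $\kbar$. By hypothesis $\bar s = ch$, where $h \in H(\kbar)$ and $c$ centralizes $H_{\kbar}$. The factors commute, so $\bar s$ is also the product of their unipotent parts. If $\bar t \bar u = \bar t' \bar u'$ are two factorizations, then $\bar u' \bar u^{-1}$ is central in $H_{\kbar}$. So $\bar u$ and $\bar u'$ commute, and $\bar u' \bar u^{-1}$ is unipotent. A central unipotent element of a connected reductive group is trivial.
\end{proof}

\begin{defn}
An element $s \in N$ is \emph{minimal} (for $\Lambda$) if $s = tu$ with $t$ rigid and $u \in H(\cO)$ a Dynkin section.
\end{defn}

\begin{lemma} \label{lem:stable}
Minimality is preserved by $N$-conjugation, by $s \mapsto s^a$ for $a \in \Z_p^\times$, and by finite extension of $\cO$.
\end{lemma}

\begin{proof}
We have seen this for Dynkin sections. For rigid elements it follows from the definition, as $g D_T g^{-1} = D_{gTg^{-1}}$ for $g \in N$. Finally $(tu)^a = t^a u^a$, because $t$ centralizes $H$.
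\end{proof}

\begin{theorem} \label{thm:minimal}
Let $\bar s \in \Nbar$ be inner and unipotent.
\begin{enumerate}
\item $\bar s$ has a minimal lift $s$, unique up to $\widehat H(\cO)$-conjugacy.
\item If $\bar g \in \Nbar$ and $a \in \Z_p^\times$ satisfy $\bar g \bar s \bar g^{-1} = \bar s^a$, then $\bar g$ has a lift $g \in N$ with $g s g^{-1} = s^a$.
\item The group $C = C_G(\Lambda) \cap C_G(s)$ is smooth over $\cO$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:factor} and Propositions~\ref{prop:dynkin} and \ref{prop:rigid}, since conjugation by $\widehat H(\cO)$ fixes the rigid factor.

For (2), lift $\bar g$ to $g_0 \in N$ by Lemma~\ref{lem:normalizer} with $D = G$. By Lemma~\ref{lem:stable}, both $g_0 s g_0^{-1}$ and $s^a$ are minimal lifts of $\bar s^a$. By (1), some $h \in \widehat H(\cO)$ conjugates the first to the second. Take $g = h g_0$.

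For (3), write $s = tu$ as in the definition. The open subgroup $C \cap H$ of $C$ equals $C_H(u)$, which is smooth by Proposition~\ref{prop:dynkin}. The generic fiber of $C$ is smooth, so it suffices to check smoothness at each closed point $\bar g$ of $C_k$. After a finite unramified extension we may assume $\bar g \in C(k)$. By (2) with $a = 1$, it has a lift $g \in N$ commuting with $s$. This lift centralizes $\Lambda$ because $\bar g$ centralizes $\Lbar$. So $g \in C(\cO)$, and $g \cdot C_H(u)$ is a smooth open neighborhood of $\bar g$ in $C$.
\end{proof}

\section{Lifts and Minimally Ramified Deformations} \label{sec:lifts}

\subsection{Local Galois Groups}

Let $q$ be the cardinality of the residue field of $F$. The maximal pro-$p$ quotient of $I_F$ is $\Z_p$, and the kernel $\Lambda_F$ has pro-order prime to $p$. Let $\sigma$ topologically generate a Sylow pro-$p$ subgroup of $I_F$. These Sylow subgroups are conjugate under $\Lambda_F$, which has two consequences. First, any other choice of $\sigma$ has the form $\gamma \sigma^a \gamma^{-1}$ with $\gamma \in \Lambda_F$ and $a \in \Z_p^\times$. Second, some lift $\phi$ of Frobenius normalizes $\sigma^{\Z_p}$. As in \cite[Lemma 2.4.10]{CHT}, we obtain
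\[
\Gamma_F = \Lambda_F \rtimes \bigl(\sigma^{\Z_p} \rtimes \phi^{\widehat\Z}\bigr), \qquad \phi \sigma \phi^{-1} = \sigma^q.
\]

Given a continuous $\rhobar : \Gamma_F \to G(k)$, put $\Lbar = \rhobar(\Lambda_F)$, $\bar s = \rhobar(\sigma)$ and $\bar f = \rhobar(\phi)$. Note that $\bar s$ is unipotent. Let $R$ be a coefficient ring. Since $\widehat G(R)$ is pro-$p$, the restriction to $\Lambda_F$ of any continuous lift of $\rhobar$ to $G(R)$ factors through $\Lbar$. Such a lift is therefore the same as a triple $(\tau,s,f)$, where $\tau : \Lbar \to G(R)$ is a homomorphism lifting the inclusion, $s, f \in G(R)$ lift $\bar s, \bar f$, and
\begin{equation} \label{eq:relations}
s \tau(x) s^{-1} = \tau(\bar s x \bar s^{-1}), \qquad
f \tau(x) f^{-1} = \tau(\bar f x \bar f^{-1}), \qquad
f s f^{-1} = s^q
\end{equation}
for all $x \in \Lbar$. Continuity is automatic, because $G(R)$ is profinite and $s$ generates a pro-$p$ subgroup. For lifts $s$ and $f$, the first two relations just say that they normalize $\tau(\Lbar)$.

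\subsection{Lifting Residual Representations} \label{ss:lifting}

From now on we make the following assumption.
\begin{itemize}
\item[$(\ast)$] The prime $p$ is pretty good for $G$, and $\rhobar(I_F)$ acts on $C_{G_{\kbar}}(\Lbar)^0$ by inner automorphisms.
\end{itemize}

\begin{defn}
A continuous lift $\theta : I_F \to G(\cO)$ of $\rhobar|_{I_F}$ is \emph{minimal} if $\theta(\sigma)$ is minimal for the finite group $\theta(\Lambda_F)$.
\end{defn}

By Lemma~\ref{lem:stable}, this condition does not depend on the choice of $\sigma$.

\begin{theorem} \label{thm:lift}
Assume $(\ast)$. Minimal lifts of $\rhobar|_{I_F}$ exist and form a single $\widehat G(\cO)$-conjugacy class. If $\theta$ is one of them, then $C_G(\theta(I_F))$ is smooth over $\cO$, and $\theta$ extends to a continuous lift $\rho : \Gamma_F \to G(\cO)$ of $\rhobar$.
\end{theorem}

\begin{proof}
By the Schur--Zassenhaus theorem, the inclusion of $\Lbar$ lifts to $\tau : \Lbar \to G(\cO)$, uniquely up to $\widehat G(\cO)$-conjugacy. Apply Theorem~\ref{thm:minimal} to $\Lambda = \tau(\Lbar)$ and $\bar s$. Part (1) gives the first assertion, since $\widehat H(\cO)$ centralizes $\Lambda$. Part (3) gives the smoothness, since $\Lambda$ and $s = \theta(\sigma)$ topologically generate $\theta(I_F)$. Part (2), with $\bar g = \bar f$ and $a = q$, gives a lift $f$ of $\bar f$ satisfying \eqref{eq:relations}.
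\end{proof}

\subsection{The Minimally Ramified Component}

Put $d = \dim G_k$, and let $\Gamma_F$ act on $\fg = \Lie G_k$ through $\rhobar$.

\begin{defn}
For a coefficient ring $R$, let $\Liftmr(R)$ be the set of lifts of $\rhobar$ to $G(R)$ whose restriction to $I_F$ is $\widehat G(R)$-conjugate to the base change $\theta_R$ of a minimal lift $\theta$.
\end{defn}

This functor involves no choices and is stable under $\widehat G$-conjugation. By Theorem~\ref{thm:lift}, it can be computed using any one $\theta$. The next result is a form of \cite[Theorem 6.16]{BCT}, which we prove by giving coordinates.

\begin{prop} \label{prop:smooth}
The functor $\Liftmr$ is represented by a quotient $\Rmr$ of $\Rbox$ isomorphic to $\cO[\![x_1,\dots,x_d]\!]$. The image of its tangent space in $\mathrm H^1(\Gamma_F,\fg)$ has dimension $\dim_k \mathrm H^0(\Gamma_F,\fg)$.
\end{prop}

\begin{proof}
Take $\theta$ and $\rho$ as in Theorem~\ref{thm:lift}, and put $C = C_G(\theta(I_F))$. By \eqref{eq:relations}, the lifts of $\rhobar$ that restrict to $\theta_R$ are the $\rho_c$ with $c \in \widehat C(R)$, where $\rho_c(\phi) = \rho(\phi) c$.

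Since $C$ is smooth, there are formal coordinates on $\widehat G$, centered at the identity, in which $\widehat C$ is a coordinate subspace. Let $S$ be the complementary coordinate subspace. Multiplication $S \times \widehat C \to \widehat G$ is bijective on tangent spaces, so it is an isomorphism. Hence each $\widehat G(R)$-conjugate of $\theta_R$ equals $g \theta_R g^{-1}$ for a unique $g \in S(R)$, and
\[
S \times \widehat C \to \Liftmr, \qquad (g,c) \mapsto g \rho_c g^{-1},
\]
is an isomorphism of functors. So $\Liftmr$ is represented by a power series ring in $d$ variables. The map from $\Rbox$ to this ring is surjective, because the map of functors is injective on $k[\epsilon]$-points.

The tangent space is thus a $d$-dimensional space of cocycles. It contains the coboundaries, which have dimension $d - \dim_k \mathrm H^0(\Gamma_F,\fg)$.
\end{proof}

To see that we have found a whole component, we need an upper bound on dimension. The count is well known (compare \cite{DHKM} and \cite[\S 2.3]{Shotton}), and we include it for completeness.

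\begin{lemma} \label{lem:dimension}
If $\fp$ is a prime ideal of $\Rbox$ not containing $p$, then $\dim \Rbox/\fp \leq d+1$.
\end{lemma}

\begin{proof}
Let $X$ be the affine $\cO$-scheme of finite type classifying all triples consisting of a homomorphism $\tau : \Lbar \to G$ and points $s,f$ of $G$ that satisfy \eqref{eq:relations}. Then $\Rbox$ is the completed local ring of $X$ at $\rhobar$. Since $p \notin \fp$, the ring $\Rbox/\fp$ is a quotient of a completed local ring of the schematic closure of $X_E$. So it is enough to prove $\dim X_{\Ebar} \leq d$.

Embed $G_{\Ebar}$ in some $\GL_n$. Let $(\tau,s,f) \in X(\Ebar)$, and let $s = s_{\mathrm{ss}} s_{\mathrm u}$ be the Jordan decomposition. The $q$th power map permutes the eigenvalues of $s$, so the order of $s_{\mathrm{ss}}$ divides $q^{n!}-1$. Both $s_{\mathrm{ss}}$ and $s_{\mathrm u}$ normalize $\tau(\Lbar)$. In characteristic zero, $s_{\mathrm u}$ lies in the identity component of the normalizer, so it centralizes $\tau(\Lbar)$. Thus $\tau(\Lbar)$ and $s_{\mathrm{ss}}$ generate a finite group $B$ of bounded order, and $s_{\mathrm u}$ is a unipotent element of the reductive group $C_G(B)^0$.

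In characteristic zero, a finite group has finitely many conjugacy classes of homomorphisms to $G$ \cite{Weil}, and a reductive group has finitely many unipotent classes \cite{Richardson}. So the pairs $(\tau,s)$ that occur lie in finitely many $G(\Ebar)$-orbits. For a given pair, the possible $f$ form a coset of its stabilizer. The part of $X_{\Ebar}$ above each orbit therefore has dimension $d$.
\end{proof}

\begin{theorem} \label{thm:component}
Assume $(\ast)$. Then $\Spf \Rmr$ is an irreducible component of $\Spf \Rbox$, formally smooth over $\cO$ of relative dimension $d$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:smooth}, the kernel of $\Rbox \to \Rmr$ is a prime ideal not containing $p$, with formally smooth quotient of dimension $d+1$. A strictly smaller prime ideal would contradict Lemma~\ref{lem:dimension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
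Since $p \nmid |W|$, the prime $p$ is pretty good for $G$ (Section~\ref{ss:notation}). The group $\rhobar(I_F)$ is generated by $\Lbar$ and $\bar s$, so Lemma~\ref{lem:inner}, applied to any lift $\Lambda$ of $\Lbar$, gives $(\ast)$. Now apply Theorems~\ref{thm:lift} and \ref{thm:component}.
\end{proof}

\begin{remark} \label{rmk:compare}
We end by comparing the two constructions; nothing above depends on this remark. Put $\mathfrak C = C_G(\Lambda)$ and $\Delta = C_G(\mathfrak C)$. Under the hypotheses of \cite[Theorem 6.1]{BCT}, the prime $p$ is pretty good for $G$, the group $\mathfrak C/H$ has order prime to $p$, and $\bar s \in \mathfrak C(\kbar)\Delta(\kbar)$. So $(\ast)$ holds, and that theorem follows from Theorem~\ref{thm:lift}.

Suppose also that $G$ is connected. The minimally ramified lift of \cite{BCT} sends $\sigma$ to $t'u'$. Here $t' \in \Delta(\cO) \cap N$ is a pro-$p$ element whose image in the abelianization of $\Delta$ has order prime to $p$, and $u' \in H(\cO)$ is any pure fiberwise unipotent lift of $\bar u$. Then $t'$ lies in $\sD(\Delta) \subset D_T$, so it is rigid. A Dynkin section is fiberwise unipotent, and it is pure because its centralizer is smooth, so it is a permitted choice of $u'$. Hence $\Spf \Rmr$ is the same component as the one constructed in \cite{BCT}.
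\end{remark}

\begin{thebibliography}{DHKM20}

\bibitem[BCT22]{BCT}
J.~Booher, S.~Cotner, and S.~Tang.
Lifting $G$-valued Galois representations when $\ell \neq p$.
arXiv:2211.03768.

\bibitem[BG19]{BG}
R.~Bellovin and T.~Gee.
$G$-valued local deformation rings and global lifts.
\emph{Algebra Number Theory}, 13(2):333--378, 2019.

\bibitem[Boo19]{Booher}
J.~Booher.
Minimally ramified deformations when $\ell \neq p$.
\emph{Compos. Math.}, 155(1):1--37, 2019.

\bibitem[Bou68]{Bourbaki}
N.~Bourbaki.
\emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}.
Hermann, Paris, 1968.

\bibitem[BP19]{BP}
J.~Booher and S.~Patrikis.
$G$-valued Galois deformation rings when $\ell \neq p$.
\emph{Math. Res. Lett.}, 26(4):973--990, 2019.

\bibitem[BR85]{BR}
P.~Bardsley and R.~W. Richardson.
\'Etale slices for algebraic transformation groups in characteristic $p$.
\emph{Proc. London Math. Soc. (3)}, 51(2):295--317, 1985.

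\bibitem[CGP15]{CGP}
B.~Conrad, O.~Gabber, and G.~Prasad.
\emph{Pseudo-reductive groups}.
Cambridge University Press, second edition, 2015.

\bibitem[CHT08]{CHT}
L.~Clozel, M.~Harris, and R.~Taylor.
Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 108:1--181, 2008.

\bibitem[Con14]{Conrad}
B.~Conrad.
Reductive group schemes.
In \emph{Autour des sch\'emas en groupes, Vol.~I}, Panor. Synth\`eses 42/43, pages 93--444. Soc. Math. France, 2014.

\bibitem[Cot22]{Cotner}
S.~Cotner.
Centralizers of sections of a reductive group scheme.
arXiv:2203.15133.

\bibitem[DHKM20]{DHKM}
J.-F. Dat, D.~Helm, R.~Kurinczuk, and G.~Moss.
Moduli of Langlands parameters.
arXiv:2009.06708.

\bibitem[FS21]{FS}
L.~Fargues and P.~Scholze.
Geometrization of the local Langlands correspondence.
arXiv:2102.13459.

\bibitem[Har18]{Hardesty}
W.~Hardesty.
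On the centralizer of a balanced nilpotent section.
arXiv:1810.06157.

\bibitem[Her13]{Herpel}
S.~Herpel.
On the smoothness of centralizers in reductive groups.
\emph{Trans. Amer. Math. Soc.}, 365(7):3753--3774, 2013.

\bibitem[Jan04]{Jantzen}
J.~C. Jantzen.
Nilpotent orbits in representation theory.
In \emph{Lie theory}, Progr. Math. 228, pages 1--211. Birkh\"auser, 2004.

\bibitem[Lus05]{Lusztig}
G.~Lusztig.
Unipotent elements in small characteristic.
\emph{Transform. Groups}, 10:449--487, 2005.

\bibitem[McN08]{McNinch}
G.~J. McNinch.
The centralizer of a nilpotent section.
\emph{Nagoya Math. J.}, 190:129--181, 2008.

\bibitem[PY02]{PY}
G.~Prasad and J.-K. Yu.
On finite group actions on reductive groups and buildings.
\emph{Invent. Math.}, 147(3):545--560, 2002.

\bibitem[Ric67]{Richardson}
R.~W. Richardson.
Conjugacy classes in Lie algebras and algebraic groups.
\emph{Ann. of Math. (2)}, 86:1--15, 1967.

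\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck.
\emph{Sch\'emas en groupes I--III}.
Lecture Notes in Math. 151--153. Springer, 1970.

\bibitem[Sho23]{Shotton}
J.~Shotton.
Irreducible components of the moduli space of Langlands parameters.
arXiv:2302.10125.

\bibitem[SS70]{SS}
T.~A. Springer and R.~Steinberg.
Conjugacy classes.
In \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, pages 167--266. Springer, 1970.

\bibitem[Wei64]{Weil}
A.~Weil.
Remarks on the cohomology of groups.
\emph{Ann. of Math. (2)}, 80:149--157, 1964.

\bibitem[Zhu20]{Zhu}
X.~Zhu.
Coherent sheaves on the stack of Langlands parameters.
arXiv:2008.02998.

\end{thebibliography}

\end{document}
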